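\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\numberwithin{equation}{section}

\title{Quantitative and global splitting theorems from Modica's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farina and Oc\'ariz proved that a complete manifold with nonnegative Ricci curvature splits if a nonconstant bounded solution of $\Delta u=F'(u)$, $F\ge0$, attains equality in Modica's estimate at one point. We show that this theorem is stable. If the curvature is almost nonnegative and equality fails by $\eps$ at one point, then a ball of radius of order $\log(1/\eps)$ is Gromov--Hausdorff close to a ball in a product, with an error that is a power of $\eps$. The order of the radius is optimal. In nonnegative Ricci curvature the exact splitting persists when equality is only approached at infinity, along one sequence, and we find the optimal exponential rate. Finally, for potentials of any sign, we replace the known local splitting by a global classification, which also covers equality at critical points with Hessian of rank one.
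\end{abstract}

\section{Introduction and Main Results}

In what follows $(\M,g)$ is a smooth, complete and connected Riemannian manifold without boundary, of dimension $m\ge2$, with distance $d$. We study bounded solutions $u\in C^3(\M)$ of
\begin{equation}\label{eq}
\Delta u=f(u),\qquad f=F',\quad F\in C^2(\R).
\end{equation}
We fix $L$ with $|u|\le L$. Given $x_0\in\M$, we write $B_R$ for the closed ball of radius $R$ about $x_0$ and $|B_R|$ for its volume.

\medskip

When $F\ge0$ and $\Ric\ge0$, such solutions obey
\begin{equation}\label{modica}
\tfrac12|\nabla u|^2\le F(u)\quad\text{on }\M.
\end{equation}
This is due to Modica \cite{Mod85} in $\R^m$ and to Ratto and Rigoli \cite{RR95} on manifolds. In $\R^m$, equality at one point forces $u$ to be one-dimensional \cite{CGS94}. Farina and Oc\'ariz \cite[Theorem 1]{FO20} found the geometric counterpart: if $u$ is nonconstant and equality holds at one point, then $\M=\N\times\R$ and $u$ is a strictly monotone function of the second variable. A local version for quasilinear equations on compact manifolds is given in \cite{GZ23}. Rigidity theorems for gradient comparisons with radial models were recently obtained in \cite{EGM26,Sun26}. In all these rigidity statements the equality has to be exact.

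Our first theorem relaxes both the equality and the curvature assumption. Let $v:\M\to\R$ and $\pi:B_R\to\M$ satisfy $v(x_0)=0$ and $\pi(x_0)=x_0$, and give $\N=\pi(B_R)$ the distance $d$. We call $(\pi,v):B_R\to\N\times\R$ an \emph{$\omega$-approximation} if
\begin{equation}\label{approx}
\Big|\,d(x,y)-\sqrt{d(\pi(x),\pi(y))^2+(v(x)-v(y))^2}\,\Big|\le\omega\qquad\forall x,y\in B_R,
\end{equation}
and every point of the ball of radius $R$ about $(x_0,0)$ in $\N\times\R$ is within $\omega$ of the image. The two balls are then at Gromov--Hausdorff distance $O(\omega)$.

\begin{thm}\label{thm:almost}
Let $F\ge0$ and $\Ric\ge-\kappa g$, with $0\le\kappa\le1$. Let $u$ be a bounded solution of \eqref{eq}, let $x_0$ be a point with $F(u(x_0))>0$, and set
\[
\eps:=\frac{\big(F(u(x_0))-\frac12|\nabla u|^2(x_0)\big)_++\kappa^{2/3}}{F(u(x_0))}.
\]
Then $u=\varphi(v)$, where $\varphi$ is a strictly increasing solution of $\varphi''=f(\varphi)$ on an interval and $v$ is a $1$-Lipschitz function with the following property. For every $R\ge1$ there is a map $\pi$ such that $(\pi,v):B_R\to\N\times\R$ is an $\omega$-approximation, with
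\[
\omega=Ce^{CR}\,\eps^{\frac1{m+2}},\qquad C=C(m,F,L).
\]
If $\eps=0$, then $\M$ is a Riemannian product $\N\times\R$ and $v$ is the second coordinate.
\end{thm}

\begin{remark}
The case $\eps=0$ is the theorem of Farina and Oc\'ariz. For small $\eps>0$ one can take $R=c\log(1/\eps)$ with $c=c(m,F,L)>0$, and get $\omega\le C\eps^{1/(2m+4)}$. No bound on the volume, the injectivity radius or the sectional curvature is needed. The closest results we know concern a different inequality, Colding's gradient estimate for Green functions, whose almost rigidity is studied in \cite{HP23,KP26}.
\end{remark}

When $\Ric\ge0$ the underlying estimate can be made sharp. Let $\lambda>0$ be any number such that
\begin{equation}\label{lambda}
f^2\le2\lambda^2F\quad\text{and}\quad f^2-Ff'\le\lambda^2F\qquad\text{on }u(\M).
\end{equation}
Such a number exists for every $F\ge0$, see \eqref{glaeser}. One can take $\lambda=\sqrt2$ for the Allen--Cahn potential $\frac14(1-t^2)^2$ on $[-1,1]$, and $\lambda=1$ for $F(t)=1+\cos t$.

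\begin{thm}\label{thm:sharp}
Let $F\ge0$ and $\Ric\ge0$, let $u$ be a bounded nonconstant solution of \eqref{eq}, and let $x_0\in\M$. Then $F(u)>0$ on $\M$. Set
\[
v:=\int_{u(x_0)}^u\frac{dt}{\sqrt{2F(t)}},\qquad\delta:=1-\frac{|\nabla u|^2}{2F(u)},\qquad r:=d(x_0,\cdot).
\]
\begin{enumerate}[(i)]
\item For every $R\ge1$,
\begin{equation}\label{remainder}
\frac1{|B_1|}\int_{B_R}\Big(\delta+|\nabla^2v|^2+\Ric(\nabla v,\nabla v)\Big)\le C(m,\lambda)\,R^{\frac m2}e^{2\lambda R}\,\delta(x_0).
\end{equation}
\item Assume that
\begin{equation}\label{infinity}
\inf_\M\ (1+r)^{\frac{m-1}2}e^{2\lambda r}\Big(F(u)-\tfrac12|\nabla u|^2\Big)=0.
\end{equation}
Then $\M=\N\times\R$ isometrically, with $\Ric_\N\ge0$, and $u(p,s)=\varphi(s)$ for a bounded, strictly increasing solution of $\varphi''=f(\varphi)$.
\end{enumerate}
\end{thm}

The next two remarks show that $2\lambda$ cannot be replaced by a smaller multiple of $\lambda$ in either statement. Both use $F(t)=1+\cos t$ and $\lambda=1$. If $u=4\arctan e^v-\pi$, then $F(u)=2/\cosh^2v$, $\delta=1-|\nabla v|^2$, and \eqref{eq} becomes $\Delta v=-\delta\tanh v$.

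\begin{remark}
Let $u''=-\sin u$, $u(0)=0$, $u'(0)=2\sqrt{1-\eps}$. This pendulum solution has period $4T$ with $T=\frac12\log(1/\eps)+O(1)$ as $\eps\to0$, and $\delta=\eps\cosh^2v$. Regard it as a solution on $\M=\mathbb S^{m-1}\times(\R/4T\Z)$, with $x_0\in\{s=0\}$. Since $\delta\ge\delta(x_0)=\eps$, the power of $\delta(x_0)$ in \eqref{remainder} is optimal. Since $\delta=1$ at $s=T$ and $|v'|\le1$, we have $\delta\ge e^{-2}$ for $|s-T|\le1$. So for $R=T+5$ the left side of \eqref{remainder} stays away from zero, while $\delta(x_0)\le Ce^{-2R}$. Finally, $\M$ has diameter at most $2T+\pi$, whereas a ball of radius $R$ in $\N\times\R$ has diameter $2R$. Hence the radius $c\log(1/\eps)$ in Theorem \ref{thm:almost} has the right order. We do not claim that the exponents $\frac1{m+2}$ and $\frac23$, or the polynomial factors in Theorem \ref{thm:sharp}, are optimal.
\end{remark}

\begin{remark}
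For $p,q>0$ with $p^2+q^2=1$, consider the four-end solution on $\R^2$ (see \cite{LW18}) given by
\[
v=\tfrac12\log\frac{A_1}{A_2},\qquad A_1=\frac{p^2}{\cosh^2(py_1)},\quad A_2=\frac{q^2}{\cosh^2(qy_2)}.
\]
Indeed $\delta=A_1+A_2$ and $\Delta v=A_2-A_1=-\delta\tanh v$. On the axis $y_1=0$ we have $F(u)=O(e^{-2q|y_2|})$, and $q$ may be arbitrarily close to $1$. Yet $u$ is even, so the conclusion of (ii) fails. For $m\ge3$ the splitting of the manifold fails as well, because $u$ descends to $(\R^2\times\mathbb S^{m-2})/\{\pm1\}$. This quotient contains no line: a line would lift to $t\mapsto(y+te,\xi)$, and its points at times $\pm t$ would stay a bounded distance apart.
\end{remark}

Estimate \eqref{modica} can fail in negative curvature, as bounded harmonic functions on hyperbolic space show. Theorem \ref{thm:almost} relies on the following substitute, in which $F$ may have any sign. As in \cite{FO20}, put $c_u:=\inf_\M F(u)$.

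\begin{prop}\label{prop:modica}
If $\Ric\ge-\kappa g$ with $0\le\kappa\le1$, every bounded solution of \eqref{eq} satisfies
\[
\tfrac12|\nabla u|^2\le F(u)-c_u+C_0\,\kappa^{2/3},\qquad C_0=C_0(F,L).
\]
\end{prop}

For $\kappa=0$ this is the refined estimate of \cite[Proposition 2]{FO20},
\begin{equation}\label{refined}
\tfrac12|\nabla u|^2\le F(u)-c_u .
\end{equation}
By \cite[Theorem 4]{FO20}, equality in \eqref{refined} at a regular point gives a splitting near that point. The same paper observes that $\M$ need not split off a line, and that equality at a critical point need not propagate. Our last theorem describes the global picture and identifies the critical points from which equality does propagate.

\begin{thm}\label{thm:global}
Let $\Ric\ge0$, let $F\in C^2(\R)$ be arbitrary, and let $u$ be a bounded nonconstant solution of \eqref{eq}. The following are equivalent.
\begin{enumerate}[(a)]
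\item Equality holds in \eqref{refined} at some point where $\nabla u\ne0$ or $\operatorname{rank}\nabla^2u\le1$.
\item There is a compact set on which $\frac12|\nabla u|^2\le\theta\,(F(u)-c_u)$ holds for no constant $\theta<1$.
\item Equality holds in \eqref{refined} on all of $\M$.
\item $\M=(\N\times\R)/\Gamma$ and $u$ lifts to a solution $\varphi(s)$ of $\varphi''=f(\varphi)$. Here $\N$ is complete and connected with $\Ric_\N\ge0$, and $\Gamma\subset\Isom(\N)\times\Isom(\R)$ acts freely and properly discontinuously. Moreover $\Gamma$ projects isomorphically onto a discrete subgroup of $\Isom(\R)$, so it is trivial, $\Z_2$, $\Z$ or infinite dihedral.
\end{enumerate}
\end{thm}

\begin{remark}
Take $F(t)=-t^2/2$. All four groups occur with $\varphi=\cos$ and $\N=\mathbb S^{m-1}$: use as generators none, one or both of $(\xi,s)\mapsto(-\xi,-s)$ and $(\xi,s)\mapsto(\xi,s+2\pi)$. The rank condition is sharp. The Bessel solution $J_0(\sqrt{y_1^2+y_2^2})$ on $\R^m$ attains equality at the origin, where its Hessian has rank two, and it does not satisfy (c).
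\end{remark}

The substitution $u=\varphi(v)$ is classical (see \cite{Ilm93,CGS94}), and in \cite{FO20} it produces the harmonic function that splits $\M$. The main observation here is that, with no equality assumed, the weighted deficit $\sqrt{2F(u)}\,\delta$ is a supersolution of an equation with \emph{constant} coefficients, even across the critical points of $u$, and that the Bochner terms of $v$ appear as its source. For Theorem \ref{thm:global} the new ingredient is a Hopf-type lemma at critical points. Related product structures arise for stable solutions in \cite{NG08,FMV13}.

Section 2 proves Proposition \ref{prop:modica}, Section 3 collects the tools, and Section 4 proves the three theorems.

\section{Proof of Proposition \ref{prop:modica}}

We use the Omori--Yau principle \cite{Yau75}: if $\Ric$ is bounded below and $W\in C^2(\M)$ is bounded above, there are points $x_j$ with $W(x_j)\to\sup W$, $|\nabla W|(x_j)\to0$ and $\limsup\Delta W(x_j)\le0$. The argument is a continuity method along a family of one-dimensional barriers, in the spirit of \cite{AX19}.

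We first recall why $|\nabla u|$ is bounded. Let $w=\log(u+L+1)$ and $Z=|\nabla w|^2$. Then $\Delta w=q(w)-Z$ for a $C^1$ function $q$, and Bochner's formula gives
\[
\tfrac12\Delta Z\ge\tfrac1m(Z-q(w))^2+(q'(w)-\kappa)Z-\langle\nabla w,\nabla Z\rangle .
\]
If $Z$ were unbounded, the principle applied to $-(1+Z)^{-1/2}$ would give points along which $Z\to\infty$, $|\nabla Z|=o(Z^{3/2})$ and $\Delta Z\le o(Z^2)$. This contradicts the last inequality.

We may assume that $u$ is nonconstant. Let $I=[\alpha,\beta]=[\inf u,\sup u]$ and $G=F-c_u$. On $I$ we have $0\le G\le A_0$, where $A_0$ is the oscillation of $F$ on $[-L,L]$. Fix $k\in(\kappa,2]$ and set
\[
C_0=1+8L^2(\sqrt{2A_0}+2),\qquad\eta_0=C_0k^{2/3}.
\]
For $\eta\ge\eta_0$ consider the system
\[
p'=\frac fp-y,\qquad y'=\frac kp,\qquad p(\alpha)=\sqrt{2G(\alpha)+2\eta},\quad y(\alpha)=0 .
\]
Its solution satisfies $p^2=2G+2\eta-\chi$, where $\chi(t)=2\int_\alpha^tpy\ge0$. As long as $t\in I$ and $\chi\le\eta$, we have $\eta\le p^2\le2A_0+2\eta$ and $0\le y\le2Lk/\sqrt\eta$, whence
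\[
\chi\le8L^2k\sqrt{2A_0/\eta+2}\le8L^2(\sqrt{2A_0}+2)k^{2/3}<\eta .
\]
Thus $p=p_\eta$ exists on all of $I$, is of class $C^2$, depends continuously on $\eta$, and satisfies $\eta\le p_\eta^2\le2G+2\eta$.

Let $W_\eta=|\nabla u|^2-p_\eta(u)^2$. The function $\eta\mapsto\sup W_\eta$ is continuous on $[\eta_0,\infty)$ and negative for large $\eta$. Suppose that it vanishes at some $\eta$. Take an Omori--Yau sequence for $W=W_\eta$ with $u(x_j)\to t\in I$. Then $|\nabla u|(x_j)\to p(t)>0$, and from $\frac12\nabla W=\nabla^2u(\nabla u)-pp'\nabla u$ we get $\liminf|\nabla^2u|(x_j)\ge|pp'|(t)$. By Bochner's formula,
\[
\tfrac12\Delta W\ge|\nabla^2u|^2+\big(f'-\kappa-(p')^2-pp''\big)|\nabla u|^2-pp'f .
\]
Passing to the limit we find, at $t$,
\[
0\ge p^3\Big(\frac fp-p'\Big)'-\kappa p^2=(k-\kappa)p^2,
\]
which is false. Therefore $W_{\eta_0}<0$, and so $\frac12|\nabla u|^2\le G(u)+C_0k^{2/3}$. It remains to let $k\downarrow\kappa$. \qed

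\section{Some analytic and geometric tools for the splitting}

We begin with the identity behind Theorems \ref{thm:almost} and \ref{thm:sharp}.

\begin{lemma}\label{lem:identity}
Let $u$ solve \eqref{eq}, and let $G$ be a primitive of $f$ with $G(u)>0$ on $\M$. Set
\[
a=\sqrt{2G(u)},\quad h=\frac{f(u)}a,\quad v=\int_{u(x_0)}^u\frac{dt}{\sqrt{2G(t)}},\quad\delta=1-|\nabla v|^2,\quad\psi=a\delta .
\]
Then $\nabla a=ha\nabla v$, $\Delta v=h\delta$, and
\begin{equation}\label{identity}
\Delta\psi=\Big[(1-\delta)\Big(\frac{f^2}G-f'\Big)+\delta\,\frac{f^2}{2G}\Big]\psi-2a\big(|\nabla^2v|^2+\Ric(\nabla v,\nabla v)\big),
\end{equation}
where $f,f',G$ are evaluated at $u$. Moreover $u=\varphi(v)$, with $\varphi'>0$ and $\varphi''=f(\varphi)$.
\end{lemma}

\begin{proof}
Note that $v\in C^3$ and $a,\delta\in C^2$. From $\nabla u=a\nabla v$ we get $\nabla a=f\nabla v=ha\nabla v$ and $\nabla h=(f'-h^2)\nabla v$. The equation reads $a\Delta v+ha|\nabla v|^2=ha$, that is, $\Delta v=h\delta$. Consequently
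\[
\Delta a=\operatorname{div}(f\nabla v)=a\big(f'(1-\delta)+h^2\delta\big).
\]
Let $\mathcal B=|\nabla^2v|^2+\Ric(\nabla v,\nabla v)$. Bochner's formula for $v$ gives
\[
-\tfrac12\Delta\delta=\mathcal B+h\langle\nabla v,\nabla\delta\rangle+(f'-h^2)(1-\delta)\delta .
\]
In $\Delta\psi=a\Delta\delta+2ha\langle\nabla v,\nabla\delta\rangle+\delta\Delta a$ the terms containing $\nabla\delta$ cancel, and we are left with
\[
\Delta\psi=-2a\mathcal B+\big[(2h^2-f')(1-\delta)+h^2\delta\big]\psi .
\]
This is \eqref{identity}. Finally, the inverse $\varphi$ of $t\mapsto\int_{u(x_0)}^t(2G)^{-1/2}$ satisfies $\varphi'=\sqrt{2G(\varphi)}$, hence $\varphi''=f(\varphi)$.
\end{proof}

Next we need a mean value inequality. We use the following bounds for the heat kernel $H_t$ (see \cite{LY86} and \cite[Chapter 5]{SC02}). For $t>1$ and $y\in B_R$,
\begin{equation}\label{heat}
H_t(x_0,y)\ge\frac{c_m}{|B_1|}\cdot
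\begin{cases}
t^{-m/2}\exp\big(-\frac{R^2}{4(t-1)}\big)&\text{if }\Ric\ge0,\\[3pt]
t^{-m}\exp\big(-\frac{R^2}{2(t-1)}-C_mt\big)&\text{if }\Ric\ge-g.
\end{cases}
\end{equation}
They combine the bound $H_1(x_0,x_0)\ge c_m/|B_1|$ with the Li--Yau Harnack inequality between times $1$ and $t$.

\begin{lemma}\label{lem:mean}
Let $\psi\in C^2(\M)$ and $S\in C^0(\M)$ be nonnegative, with $\Delta\psi\le\mu^2\psi-S$ for some $\mu>0$. There is $C=C(m,\mu)$ such that, for $R\ge1$,
\[
\frac1{|B_1|}\int_{B_R}(\psi+S)\le
\begin{cases}
CR^{m/2}e^{\mu R}\,\psi(x_0)&\text{if }\Ric\ge0,\\
Ce^{CR}\,\psi(x_0)&\text{if }\Ric\ge-g.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the Dirichlet heat semigroup of a smooth bounded domain containing $x_0$ (take all of $\M$ if it is compact). Its kernel has nonpositive outer normal derivative and $\psi\ge0$. Green's formula therefore gives $\frac d{dt}P_t\psi(x_0)\le P_t(\Delta\psi)(x_0)$, and so
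\begin{equation}\label{duhamel}
e^{-\mu^2t}P_t\psi(x_0)+\int_0^te^{-\mu^2s}P_sS(x_0)\,ds\le\psi(x_0).
\end{equation}
By exhaustion and monotone convergence, the same holds for the heat semigroup of $\M$.

Let $T=R/(2\mu)$, so that $\mu^2T+R^2/(4T)=\mu R$. Take $s\in[T+1,T+2]$ and $y\in B_R$. By \eqref{heat}, the quantity $|B_1|e^{-\mu^2s}H_s(x_0,y)$ is at least $C^{-1}R^{-m/2}e^{-\mu R}$ in the first case and at least $C^{-1}e^{-CR}$ in the second. Now apply \eqref{duhamel} with $t=T+2$.
\end{proof}

The third lemma turns integral bounds into metric ones. Its ingredients are the segment inequality and the almost Pythagorean theorem of Cheeger and Colding \cite{CC96}, and the control of distances along gradient flows used in \cite{CN12}. Another quantitative version of this step is in \cite{Xu19}. We give a full proof, since our $v$ is not harmonic and we want an explicit exponent.

\begin{lemma}\label{lem:GH}
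Let $\Ric\ge-g$, $R\ge1$, $\Lambda\ge1$ and $0<\rho\le1$. Let $v\in C^3(\M)$ satisfy $v(x_0)=0$, $|\nabla v|\le1$, $|\Delta v|\le\Lambda$ and, with $\delta=1-|\nabla v|^2$,
\begin{equation}\label{small}
\int_{B_{26R}}\big(\delta+|\nabla^2v|^2\big)\le\Lambda e^{\Lambda R}\rho^{m+2}|B_1| .
\end{equation}
Then there is $\pi$ such that $(\pi,v)$ is a $Ce^{CR}\rho$-approximation on $B_R$, where $C=C(m,\Lambda)$.
\end{lemma}

\begin{proof}
The letter $K$ denotes quantities of the form $Ce^{CR}$, and $\E$ denotes expectation. Let $\Phi_t$ be the flow of $\nabla v$. It moves points with speed at most $1$, and its Jacobian is at least $e^{-\Lambda|t|}$. Given $x,y\in B_{4R}$, possibly equal, let $X,Y$ be independent random points, uniformly distributed in the balls of radius $\rho$ about $x$ and $y$. Put $X_t=\Phi_t(X)$ and $Y_t=\Phi_t(Y)$. All time subscripts below lie in $[-8R,8R]$, so these points lie in $B_{13R}$.

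\smallskip
\emph{Step 1: averages.} By the Bishop--Gromov inequality and the Jacobian bound, the laws of $X_t$ and $Y_t$ have density at most $K\rho^{-m}/|B_1|$. Hence $\E\,\delta(X_t)\le K\rho^2$ by \eqref{small}. Since $\frac d{dt}v(X_t)=1-\delta(X_t)$,
\begin{equation}\label{height}
\E\,|v(X_t)-v(x)-t|\le K\rho ,
\end{equation}
and likewise for $Y_t$.

For fixed $s,t$, almost surely $X_s$ and $Y_t$ are distinct and are not cut points of each other. Let $\gamma:[0,1]\to B_{26R}$ be the minimizing geodesic from $X_s$ to $Y_t$. If $\tau\ge\frac12$ and $X_s$ is fixed, the map $Y_t\mapsto\gamma(\tau)$ is injective off the cut locus, and its Jacobian is at least $K^{-1}$ by Bishop's comparison theorem. If $\tau\le\frac12$ the same is true with the endpoints exchanged. So $\gamma(\tau)$ also has density at most $K\rho^{-m}/|B_1|$. By \eqref{small} and the Cauchy--Schwarz inequality, $\E|\nabla^2v|(\gamma(\tau))\le K\rho$, and thus
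\begin{equation}\label{segment}
\E\int_0^1|\nabla^2v|(\gamma(\tau))\,d\tau\le K\rho .
\end{equation}

\emph{Step 2: moving both points.} The function $\ell(t)=d(X_{s+t},Y_{s'+t})$ is Lipschitz. By Fubini's theorem, almost surely the first variation formula applies for almost every $t$. With $\gamma$ the geodesic joining the two points, it gives
\[
|\ell'|=\frac{|(v\circ\gamma)'(1)-(v\circ\gamma)'(0)|}{\ell}\le\ell\int_0^1|\nabla^2v|(\gamma(\tau))\,d\tau .
\]
Integrating and using \eqref{segment}, we obtain
\begin{equation}\label{both}
\E\,\big|d(X_{s+t},Y_{s'+t})-d(X_s,Y_{s'})\big|\le K\rho .
\end{equation}

\emph{Step 3: moving one point.} Let $\sigma=v(x)-v(y)$ and $D(t)=\frac12d(X,Y_t)^2$. Now $D'(t)=(v\circ\gamma)'(1)$, where $\gamma$ goes from $X$ to $Y_t$. This differs from $v(Y_t)-v(X)$ by at most $d(X,Y_t)^2\int_0^1|\nabla^2v|(\gamma)$. By \eqref{height} and \eqref{segment}, $\E|D'(t)-(t-\sigma)|\le K\rho$. Integration from $0$ to $\sigma$ yields
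\[
\E\,\big|d(X,Y_\sigma)^2+\sigma^2-d(X,Y)^2\big|\le K|\sigma|\rho .
\]
Since $d(X,Y)+\sqrt{d(X,Y_\sigma)^2+\sigma^2}\ge|\sigma|$, it follows that
\begin{equation}\label{pyth}
\E\,\Big|d(X,Y)-\sqrt{d(X,Y_\sigma)^2+\sigma^2}\Big|\le K\rho ,
\end{equation}
the case $\sigma=0$ being trivial.

\smallskip
\emph{Step 4: the projection.} For $y=x$, \eqref{both} gives $\E\,d(X_t,Y_t)\le K\rho$. Fixing a suitable value of $Y$, we find a point $z(x,t)$, at distance at most $\rho+|t|$ from $x$, such that
\begin{equation}\label{center}
\E\,d(X_t,z(x,t))\le K\rho .
\end{equation}
We may take $z(x,0)=x$. Define $\pi(x)=z(x,-v(x))$ on $B_{4R}$, so that $\pi(x_0)=x_0$. Apply \eqref{both} with $s=0$, $s'=\sigma$, $t=-v(x)$, and then \eqref{center}. This gives $\E|d(X,Y_\sigma)-d(\pi(x),\pi(y))|\le K\rho$. Together with \eqref{pyth}, it proves \eqref{approx} with $\omega=K\rho$ for all $x,y\in B_{4R}$.

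\smallskip
\emph{Step 5: density of the image.} Let $x\in B_R$ and $s\in\R$ satisfy $d(\pi(x),x_0)^2+s^2\le R^2$. Put $y=z(x,s-v(x))\in B_{4R}$. By \eqref{height} and \eqref{center},
\[
|v(y)-s|\le K\rho,\qquad\E\,d(X_{s-v(x)},Y)\le K\rho .
\]
Then \eqref{both} gives $\E\,d(X_{-v(x)},Y_{-s})\le K\rho$. As $d(Y_{-s},Y_{-v(y)})\le|v(y)-s|$, we deduce from \eqref{center} that $d(\pi(x),\pi(y))\le K\rho$. So $(\pi(y),v(y))$ is within $K\rho$ of $(\pi(x),s)$. By Step 4, $d(y,x_0)\le R+K\rho$, so $y$ is within $K\rho$ of some $y'\in B_R$. By Step 4 again, the image of $y'$ is within $K\rho$ of $(\pi(x),s)$.
\end{proof}

We shall also use the standard fact that if $|\nabla v|=1$ and $\nabla^2v=0$ on a complete manifold, then the flow of $\nabla v$ is an isometry from $\{v=0\}\times\R$ onto the manifold, under which $v$ becomes the second coordinate (see \cite[Section 4]{FO20}).

\section{Proof of Theorems \ref{thm:almost}, \ref{thm:sharp} and \ref{thm:global}}

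Suppose that $F\ge0$, and let $A>0$ bound $|f|$ and $|f'|$ on $[-L-1,L+1]$. For $|t|\le L$, Taylor's formula gives $0\le F(t-f(t)/A)\le F(t)-f(t)^2/(2A)$. This is Glaeser's inequality
\begin{equation}\label{glaeser}
f^2\le2AF\quad\text{on }[-L,L].
\end{equation}
Hence \eqref{lambda} holds with $\lambda^2=3A$, for $F$ and also for $F+\eta$ with any constant $\eta\ge0$. If moreover $\Ric\ge0$, then \eqref{modica} gives $|\nabla F(u)|\le2\sqrt A\,F(u)$. By Gronwall's lemma, $F(u)$ is then positive everywhere once it is positive at one point.

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Constants depend only on $m,F,L$. Let $G=F+(C_0+1)\kappa^{2/3}$. Then $G(u)>0$: this is clear for $\kappa>0$ and was just shown for $\kappa=0$. Define $a,h,v,\delta,\psi,\varphi$ as in Lemma \ref{lem:identity}. Since $c_u\ge0$, Proposition \ref{prop:modica} gives
\[
1\ge\delta=\frac{G(u)-\frac12|\nabla u|^2}{G(u)}\ge\frac{\kappa^{2/3}}{G(u)}\ge\frac\kappa C .
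\]
Also $\delta(x_0)\le(C_0+1)\eps$. Thus $|\nabla v|\le1$ and $\Ric(\nabla v,\nabla v)\ge-C\delta$. By \eqref{glaeser}, $|h|\le\sqrt A$ and the bracket in \eqref{identity} is at most $3A$. Therefore
\[
\Delta\psi\le C\psi-2a|\nabla^2v|^2,\qquad|\nabla\log a|\le\sqrt A,\qquad|\Delta v|\le\sqrt A .
\]
We apply Lemma \ref{lem:mean} on $B_{26R}$, where $a\ge a(x_0)e^{-26\sqrt AR}$, and obtain
\[
\int_{B_{26R}}\big(\delta+|\nabla^2v|^2\big)\le Ce^{CR}\eps\,|B_1|\qquad\forall R\ge1 .
\]
If $\eps=0$, then $|\nabla v|=1$ and $\nabla^2v=0$ on $\M$, so $\M$ splits and we let $\pi$ be the projection onto $\{v=0\}$. If $0<\eps\le1$, we use Lemma \ref{lem:GH} with $\rho=\eps^{1/(m+2)}$. If $\eps>1$, the constant map $\pi\equiv x_0$ gives a $2R$-approximation, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{modica}, $F(u)$ is positive at a regular point of $u$, hence everywhere. Apply Lemma \ref{lem:identity} with $G=F$. Since $0\le\delta\le1$, condition \eqref{lambda} gives
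\begin{equation}\label{super}
\Delta\psi\le\lambda^2\psi-2a\big(|\nabla^2v|^2+\Ric(\nabla v,\nabla v)\big),\qquad a\ge a(x_0)e^{-\lambda r}.
\end{equation}
Statement (i) now follows from Lemma \ref{lem:mean} with $\mu=\lambda$.

We turn to (ii). If $\delta$ vanishes at some point, then (i), centred at that point, gives $\delta\equiv0$ and $\nabla^2v\equiv0$, and the conclusion follows. So it suffices to show that \eqref{infinity} fails when $\psi>0$ everywhere.

Let $w(t)=t^{1-m/2}\mathrm K_{m/2-1}(\lambda t)$, where $\mathrm K_\nu$ is the modified Bessel function of the second kind. This function is positive, decreases to zero, solves $w''+\frac{m-1}tw'=\lambda^2w$, and is comparable to $t^{-(m-1)/2}e^{-\lambda t}$ on $[1,\infty)$. By Laplacian comparison, $\Delta w(r)\ge\lambda^2w(r)$ on $\{r>0\}$ in the barrier sense. Choose $c>0$ with $cw(1)\le\min_{B_1}\psi$. If $cw(r)-\psi$ were positive somewhere in $\{r>1\}$, it would attain a positive maximum there. This is impossible, because $\Delta(cw(r)-\psi)\ge\lambda^2(cw(r)-\psi)$ in the barrier sense. Hence $\psi\ge c'(1+r)^{-(m-1)/2}e^{-\lambda r}$ on $\M$ for some $c'>0$. By \eqref{super},
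\[
F(u)-\tfrac12|\nabla u|^2=\tfrac12a\psi\ge\tfrac12c'a(x_0)\,(1+r)^{-\frac{m-1}2}e^{-2\lambda r},
\]
so \eqref{infinity} fails.
\end{proof}

From now on we work under the assumptions of Theorem \ref{thm:global}. Put $G=F-c_u$ and $Q=2G(u)-|\nabla u|^2\ge0$. We have
\begin{equation}\label{Q}
\tfrac12\nabla Q=f\nabla u-\nabla^2u(\nabla u),\qquad\tfrac12\Delta Q=f^2-|\nabla^2u|^2-\Ric(\nabla u,\nabla u).
\end{equation}
At regular points $|\nabla^2u|\,|\nabla u|\ge|f\nabla u-\frac12\nabla Q|$, which gives the classical inequality (see \cite{Mod85,FV11})
\[
\mathcal LQ:=\Delta Q-\frac{2f(u)}{|\nabla u|^2}\langle\nabla u,\nabla Q\rangle\le0 .
\]
By the strong maximum principle, on a connected open set of regular points either $Q>0$ or $Q\equiv0$.

We record two facts about the zeros of $Q$. At a regular zero we have $\nabla Q=0$ and $\Delta Q\ge0$. With $\nu=\nabla u/|\nabla u|$, \eqref{Q} then gives $\nabla^2u(\nu)=f\nu$ and $|\nabla^2u|^2\le f^2$, so that
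\begin{equation}\label{rankone}
\nabla^2u=f(u)\,\nu\otimes\nu .
\end{equation}
At a critical zero $x_0$ we have $G(u(x_0))=0$ and
\begin{equation}\label{nonzero}
b:=f(u(x_0))\ne0 .
\end{equation}
Indeed, if $b=0$, then $G(u)\le C(u-u(x_0))^2$ and so $|\nabla u|\le C|u-u(x_0)|$. Gronwall's lemma would make $u$ constant, as in \cite{Mod85,FO20}.

The next lemma allows equality to cross the critical set.

\begin{lemma}\label{lem:hopf}
If $Q(x_0)=0$, $\nabla u(x_0)=0$ and $\operatorname{rank}\nabla^2u(x_0)\le1$, then $Q$ vanishes in a neighborhood of $x_0$.
\end{lemma}

\begin{proof}
Since $\Delta u(x_0)=b$, there are normal coordinates $x=(x_1,x')$ at $x_0$ in which $\nabla^2u(x_0)=b\,dx_1^2$. As $u\in C^3$, there is a homogeneous cubic polynomial $T$ with
\[
u=u(x_0)+\tfrac b2x_1^2+T+o(|x|^3),\qquad du=bx_1\,dx_1+dT+o(|x|^2).
\]
Moreover $G(u)=b(u-u(x_0))+O(|x|^4)$ and $g^{ij}=\delta^{ij}+O(|x|^2)$. Hence $Q=2b(T-x_1\partial_1T)+o(|x|^3)$. The cubic term is odd and $Q\ge0$, so this term vanishes:
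\begin{equation}\label{cubic}
Q=o(|x|^3).
\end{equation}

By \eqref{nonzero} and the implicit function theorem, in a small coordinate cylinder the set $\{\partial_1u=0\}$ is a graph $x_1=\zeta(x')$ with $\zeta=O(|x'|^2)$. The two sides $U^\pm=\{\pm(x_1-\zeta)>0\}$ are connected and consist of regular points. It suffices to show that $Q\equiv0$ on each. By symmetry and the strong maximum principle, we only have to rule out that $Q>0$ on $U^+$.

Assume that $Q>0$ on $U^+$. For small $\rho>0$ let
\[
w=x_1^3+x_1^{13/4}-|x'|^4,\qquad\Omega=\{0<x_1<\rho,\ w>0\}.
\]
On $\overline\Omega$ we have $|x|\le Cx_1^{3/4}$. In particular $|\zeta|\le Cx_1^{3/2}$ there, so $\overline\Omega\setminus\{0\}\subset U^+$. In $\Omega$ the first derivatives of $w$ are $O(x_1^2)$, the second derivatives are $O(x_1)$, and
\[
\frac{2f(u)\nabla u}{|\nabla u|^2}=\frac2{x_1}\big(\partial_1+O(x_1^{1/2})\big),
\]
because $\nabla u=bx_1\partial_1+O(|x|^2)$. The Euclidean Laplacian of $|x'|^4$ is $O(x_1^{3/2})$, and the difference between the Riemannian and Euclidean Laplacians of $w$ is $O(x_1^{5/2})$. Thus, for small $\rho$,
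\[
\mathcal Lw=\Big(\partial_1^2-\frac2{x_1}\partial_1\Big)\big(x_1^3+x_1^{13/4}\big)+O(x_1^{3/2})=\tfrac{13}{16}\,x_1^{5/4}+O(x_1^{3/2})>0\quad\text{in }\Omega .
\]
Choose $c>0$ such that $Q\ge cw$ on the compact set $\overline\Omega\cap\{x_1=\rho\}$. On the rest of $\partial\Omega$ we have $w=0\le Q$. Since $\mathcal L(Q-cw)<0$, the function $Q-cw$ has no interior minimum, so it is nonnegative in $\Omega$. In particular $Q(x_1,0)\ge cx_1^3$ for $0<x_1<\rho$, contradicting \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
(a)$\Rightarrow$(c). The set $\mathcal Z=\{Q=0,\ \operatorname{rank}\nabla^2u\le1\}$ is closed. By \eqref{rankone} it contains every regular zero of $Q$, so it is nonempty by (a). Each point of $\mathcal Z$ has an open neighborhood on which $Q=0$, by the strong maximum principle or by Lemma \ref{lem:hopf}. Regular points are dense in this neighborhood, because $\Delta u\ne0$ at its critical points by \eqref{nonzero}. So the neighborhood lies in $\mathcal Z$. Hence $\mathcal Z$ is open, and $\mathcal Z=\M$.

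\smallskip
(c)$\Rightarrow$(b). Take the compact set to be a single regular point.

\smallskip
(b)$\Rightarrow$(a). Suppose that (a) fails. It is enough to show that near each point $x_0$ we have $\frac12|\nabla u|^2\le\theta G(u)$ for some $\theta<1$. If $Q(x_0)>0$, this follows by continuity. Otherwise $x_0$ is a critical zero of $Q$ with $\operatorname{rank}\nabla^2u(x_0)\ge2$. Let $W=(u-u(x_0))/b$. Then $G(u)=b^2W(1+o(1))$ as $x\to x_0$, so $W\ge0$ near $x_0$. Thus $\nabla^2W(x_0)$ is nonnegative, with trace $1$ and rank at least $2$. It follows that $\nabla^2W\le\sigma g$ near $x_0$ for some $\sigma\in(0,1)$. For $x$ close to $x_0$, Taylor's formula gives
\[
0\le W\big(\exp_x(-\nabla W/\sigma)\big)\le W(x)-\frac{|\nabla W|^2(x)}{2\sigma}.
\]
Therefore $\frac12|\nabla u|^2\le\sigma b^2W=\sigma(1+o(1))G(u)$, as required.

\smallskip
(c)$\Rightarrow$(d). By \eqref{nonzero}, the open sets $\{\nabla u\ne0\}$ and $\{f(u)\ne0\}$ cover $\M$, and the first is dense. Define $\Pi=\nu\otimes\nu$ on the first and $\Pi=\nabla^2u/f(u)$ on the second. By \eqref{rankone} the two definitions agree, and $\nabla\nu=0$ on the first set. So $\Pi$ is a $C^1$ tensor which is parallel on a dense set, hence everywhere. It is the orthogonal projection onto a parallel line field containing $\nabla u$.

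On the universal cover this line field is spanned by a parallel unit vector field, which is the gradient of a function $s$. The cover is therefore a product $\widetilde\N\times\R$, and $u$ lifts to a function $\varphi(s)$ with $\varphi''=f(\varphi)$. Deck transformations preserve the line field, so they lie in $\Isom(\widetilde\N)\times\Isom(\R)$. Let $\Gamma_0$ be the normal subgroup of those acting trivially on $\R$. It acts freely and properly discontinuously on $\widetilde\N$. Set $\N=\widetilde\N/\Gamma_0$ and $\Gamma=\pi_1(\M)/\Gamma_0$. Then $\M=(\N\times\R)/\Gamma$, and $\Gamma$ embeds in $\Isom(\R)$. Its image preserves the nonconstant continuous function $\varphi$, so it is discrete.

\smallskip
(d)$\Rightarrow$(c). The ODE gives $\frac12(\varphi')^2=F(\varphi)-c$ for a constant $c$. Since $\varphi$ is bounded on $\R$, we have $\inf|\varphi'|=0$. Hence $c=\inf F(\varphi)=c_u$.
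\end{proof}

\begin{thebibliography}{EGM26}

\bibitem[AX19]{AX19} B. Andrews and C. Xiong. Gradient estimates via two-point functions for elliptic equations on manifolds. \emph{Adv. Math.} 349 (2019), 1151--1197.

\bibitem[CC96]{CC96} J. Cheeger and T. H. Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144 (1996), 189--237.

\bibitem[CGS94]{CGS94} L. Caffarelli, N. Garofalo and F. Segala. A gradient bound for entire solutions of quasi-linear equations and its consequences. \emph{Comm. Pure Appl. Math.} 47 (1994), 1457--1473.

\bibitem[CN12]{CN12} T. H. Colding and A. Naber. Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications. \emph{Ann. of Math.} 176 (2012), 1173--1229.

\bibitem[EGM26]{EGM26} J. M. Espinar, F. Gonz\'alez-Ib\'a\~nez and D. A. Mar\'in. Comparison methods for semilinear elliptic problems on Riemannian manifolds with a Ricci lower bound. arXiv:2603.28479.

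\bibitem[FMV13]{FMV13} A. Farina, L. Mari and E. Valdinoci. Splitting theorems, symmetry results and overdetermined problems for Riemannian manifolds. \emph{Comm. Partial Differential Equations} 38 (2013), 1818--1862.

\bibitem[FO20]{FO20} A. Farina and J. Oc\'ariz. Splitting theorems on complete Riemannian manifolds with nonnegative Ricci curvature. arXiv:2001.02468.

\bibitem[FV11]{FV11} A. Farina and E. Valdinoci. A pointwise gradient bound for elliptic equations on compact manifolds with nonnegative Ricci curvature. \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 1139--1144.

\bibitem[GZ23]{GZ23} D. Gazoulis and G. Zacharopoulos. Gradient bounds and Liouville theorems for quasi-linear equations on compact manifolds with nonnegative Ricci curvature. arXiv:2310.14943.

\bibitem[HP23]{HP23} S. Honda and Y. Peng. Sharp gradient estimate, rigidity and almost rigidity of Green functions on non-parabolic $\mathrm{RCD}(0,N)$ spaces. arXiv:2308.03974.

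\bibitem[Ilm93]{Ilm93} T. Ilmanen. Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.} 38 (1993), 417--461.

\bibitem[KP26]{KP26} J. Kim and J. Park. Rigidity and volume pinching for the sharp gradient estimate in positive Ricci curvature. arXiv:2609.03739.

\bibitem[LW18]{LW18} Y. Liu and J. Wei. A complete classification of finite Morse index solutions to elliptic sine-Gordon equation in the plane. arXiv:1806.06921.

\bibitem[LY86]{LY86} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156 (1986), 153--201.

\bibitem[Mod85]{Mod85} L. Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem[NG08]{NG08} A. Nascimento and A. Gon\c calves. Instability results for an elliptic equation on compact Riemannian manifolds with non-negative Ricci curvature. arXiv:0806.4885.

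\bibitem[RR95]{RR95} A. Ratto and M. Rigoli. Gradient bounds and Liouville's type theorems for the Poisson equation on complete Riemannian manifolds. \emph{Tohoku Math. J.} 47 (1995), 509--519.

\bibitem[SC02]{SC02} L. Saloff-Coste. \emph{Aspects of Sobolev-type inequalities}. Cambridge University Press, 2002.

\bibitem[Sun26]{Sun26} L. Sun. Sharp gradient comparison and rigidity for semilinear equations on manifolds. arXiv:2610.34207.

\bibitem[Xu19]{Xu19} G. Xu. Local estimate of fundamental groups. arXiv:1905.13366.

\bibitem[Yau75]{Yau75} S.-T. Yau. Harmonic functions on complete Riemannian manifolds. \emph{Comm. Pure Appl. Math.} 28 (1975), 201--228.

\end{thebibliography}

\end{document}
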